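\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\burn}{\textsc{Saving All But $k$ Vertices}\xspace}
\newcommand{\firefighter}{\textsc{Firefighter}\xspace}
\newcommand{\sat}{\textsc{3-Sat}\xspace}
\newcommand{\yes}{\textsc{Yes}\xspace}
\newcommand{\no}{\textsc{No}\xspace}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}

\begin{document}

\title{Firefighting with Few Burned Vertices: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the \firefighter problem, a fire spreads through a graph from a given
vertex while one vertex may be protected per round. Cygan, Fomin, and van
Leeuwen proved that $O(3^kn)$ time and polynomial space suffice to decide
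whether the fire can be confined to $k$ vertices, and that this problem has
no polynomial kernel on trees of maximum degree four unless $\collapse$.
We give simpler proofs of both statements. The algorithm becomes a ternary
search tree of depth $k$: given two suitable vertices, protect the first,
protect the second, or merge them. The lower bound comes directly from \sat
by a pigeonhole argument, and no longer relies on the NP-hardness of
firefighting on trees of maximum degree three.
\end{abstract}

\section{Introduction}

The \firefighter problem is a one-player game on a graph $G$ in which a
vertex $s$ is initially on fire. Each round $1,2,\ldots$ begins with a
\emph{move}, which permanently protects one vertex that is not on fire.
Afterwards, every unprotected neighbor of a burning vertex catches fire.
A \emph{strategy} is a sequence of moves, and it \emph{saves} the vertices
that never catch fire. We allow a move to be a pass. This changes nothing,
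as an additional protected vertex does no harm. We study the following
parameterization.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\burn \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ on $n$ vertices, given by adjacency lists,
a source $s$, and a number $k$.\\
\textbf{Question:} Does there exist a \emph{winning} strategy, that is, one
under which at most $k$ vertices burn (including $s$)?
\end{minipage}}
\medskip

Cai, Verbin, and Yang~\cite{CVY} proved this problem fixed-parameter
tractable on trees and asked about a polynomial kernel. For general graphs,
Leung~\cite{Leung} used random separation to get a randomized algorithm with
exponential factor $4^k$. The main result of Cygan, Fomin, and van
Leeuwen~\cite{CFL} has two parts: a deterministic $O(3^kn)$-time,
polynomial-space algorithm on general graphs, and the exclusion of a
polynomial kernel on trees of maximum degree four. Tractability and a kernel
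lower bound were found independently by Bazgan, Chopin, and
Fellows~\cite{BCF}; see also the joint journal paper~\cite{Joint}.

\medskip\noindent\textbf{Our results}\ \
We reprove both parts, with the same bounds.

\begin{itemize}
\item
Section~\ref{sec:alg} gives the algorithm. The proof in~\cite{CFL}
introduces a second game in which moves can be saved up, and shows that it
is equivalent to the first. It then branches over subsets of the fire's
neighborhood, and bounds a family of recurrences in an auxiliary measure.
We need none of these steps. We keep one move per round and use three
branches, each of which decreases $k$ itself. The key observation is that
two vertices that are certain to catch fire simultaneously can be merged.

\item
Section~\ref{sec:kernel} gives the lower bound. The composition
in~\cite{CFL} is short, but it rests on the theorem of Finbow, King,
MacGillivray, and Rizzi~\cite{FKMR} that \firefighter is NP-hard on trees of
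maximum degree three. Our simplification is to remove that dependency.
The composition only needs trees with at most three \emph{children} per
vertex, and these encode \sat easily. We cite only the NP-hardness of \sat
and the general cross-composition theorem.
\end{itemize}

\noindent
The $O(2^kn)$ bound on trees and the second kernel lower bound
of~\cite{CFL} follow as corollaries. We do not treat the remaining results
of that paper, which concern other parameters.

Several ingredients are borrowed. Merging the burned vertices into the
source, and selecting an instance by a binary tree, both appear
in~\cite{CFL}. Lemma~\ref{lem:plan} is a form of an observation of
MacGillivray and Wang~\cite{MW}. Complete trees attached to leaves were used
by Bazgan, Chopin, and Ries~\cite{BCR} to pass from saving leaves to
counting vertices. The work closest to our reduction is the simplified
NP-hardness proof for trees by Chleb\'ikov\'a and Chopin~\cite{CC}, from
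which we take the variable gadget and the allotment of three rounds to each
clause. They start from \textsc{Cubic Monotone 1-in-3-Sat}, use vertices of
unbounded degree, and test clauses by a case analysis and an exact count of
burned vertices. Our clause test replaces the cases and the count by the
pigeonhole principle, and our trees have bounded degree.

\section{Confining the Fire to $k$ Vertices}

We first give the algorithm and then the lower bound. The two proofs are
independent.

\subsection{Algorithm on General Graphs}\label{sec:alg}

To \emph{merge} a set of vertices is to replace it by one vertex, adjacent
to all neighbors of the set. We allow some vertices to be \emph{forbidden},
meaning that they may not be protected. In the input, no vertex is
forbidden.

\begin{theorem}\label{thm:alg}
On arbitrary graphs, \burn is decidable deterministically in $O(3^kn)$ time
and polynomial space.
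\end{theorem}

\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from $s$, and let $d\ge1$
be the least index such that $L_d$ is not a single forbidden vertex. Nothing
can stop the fire on the path $L_0,\ldots,L_{d-1}$. So, under every
strategy, exactly these $d$ vertices are on fire after round $d-1$, and the
unprotected vertices of $L_d$ catch fire in round $d$.

If $d>k$, answer \no. If $d\le k$ and $|L_d|\le1$, answer \yes, since we can
protect the vertex of $L_d$ if there is one. Otherwise, pick distinct
$u,v\in L_d$ and answer \yes exactly if one of the following branches does.
\begin{enumerate}
\item If $u$ is not forbidden, play the first round by protecting $u$. That
is, delete $u$, merge $X=N(s)\setminus\{u\}$ into $s$, and decrease $k$ by
$|X|$.
\item Do the same with $v$ in place of $u$.
\item Merge $u$ and $v$ into one forbidden vertex, and decrease $k$ by $1$.
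\end{enumerate}

A strategy that protects $u$ must do so within its first $d$ moves. These
moves can be reordered freely, because only $s$ and forbidden vertices are
on fire while they are made. Hence branch~1 succeeds if and only if some
winning strategy protects $u$. The same holds for branch~2 and $v$.

If a strategy protects neither $u$ nor $v$, then both catch fire in round
$d$, just as the merged vertex does in branch~3. Merging therefore changes
the burning time of no other vertex, and lowers the number of burned
vertices by exactly one. Hence branch~3 succeeds if and only if some winning
strategy protects neither vertex. This proves correctness.

The set $X$ contains $v$ if $d=1$, and equals $L_1$ if $d>1$. So every
branch decreases $k$, and the search tree is ternary of depth at most $k$.

For the implementation, read all adjacency lists through an array that maps
each input vertex to its current name or marks it deleted. Deleting a vertex
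or merging two takes $O(n)$ time: update the array and, for a merge, form
the union of two lists. Each call keeps its own copy of the array and of the
list pointers. A call reads at most $k$ lists to find $L_d$ or to see that
$d>k$. It performs fewer than $k$ merges per branch, since a branch with
nonpositive parameter can be rejected without being built. Thus
$T(k)\le 3T(k-1)+O(kn)$, which gives $T(k)=O(3^kn)$. Depth-first search uses
polynomial space.
\end{proof}

\subsection{Kernel Lower Bound on Trees}\label{sec:kernel}

\begin{theorem}\label{thm:kernel}
If \burn has a polynomial kernel on trees of maximum degree four, then
$\collapse$.
\end{theorem}

We use the NP-hard problem \sat, in which every clause has three literals on
distinct variables~\cite{GJ}. We need the following special case of the
cross-composition theorem. (The equivalence relation is trivial, and
malformed strings are read as a fixed unsatisfiable formula.)

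\begin{theorem}[Bodlaender, Jansen, and Kratsch~\cite{BJK}]\label{thm:bjk}
Let $Q$ be a parameterized problem. Suppose that any \sat formulas
$\varphi_1,\ldots,\varphi_t$ can be turned, in time polynomial in their
total length, into an instance $(y,k)$ such that $k$ is polynomially bounded
in $\max_i|\varphi_i|+\log t$, and $(y,k)\in Q$ if and only if some
$\varphi_i$ is satisfiable. Then $Q$ has no polynomial kernel unless
$\collapse$.
\end{theorem}

All trees are rooted at the source of the fire. A \emph{plan} is a set $P$
of non-root vertices with at most one vertex at each depth. It is played by
protecting its vertex of depth $i$ in round $i$. This is always legal, and
it saves exactly the vertices of $P$ and their descendants. It suffices to
consider plans.

\begin{lemma}\label{lem:plan}
For every strategy on a tree, some plan saves all vertices that the strategy
saves.
\end{lemma}

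\begin{proof}
Let $p_i$ be the vertex protected in round $i$, if any. Whenever $p_i$ has
depth at least $i$, put into $P$ the vertex of depth $i$ on the path from
$s$ to $p_i$. If the strategy saves $v$, then the path from $s$ to $v$ has a
first protected vertex $p_i$. The fire travels to $p_i$ unhindered, so $i$
is at most the depth of $p_i$. Hence $P$ saves $v$.
\end{proof}

\begin{lemma}\label{lem:sat}
From a \sat formula $\varphi$ one can construct in polynomial time a rooted
tree $T_\varphi$, with at most three children per vertex, such that some
plan saves all leaves of $T_\varphi$ if and only if $\varphi$ is
satisfiable.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_m$ be the clauses. Append $m$ unused variables to the list
of variables, and call the resulting list $x_1,\ldots,x_q$.

Start with a path $z_0,z_1,\ldots,z_{2q-2}$, rooted at $z_0$. For each $i$,
give $z_{2i-2}$ two more children, the literals $x_i$ and $\bar x_i$. Give
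each literal a leaf child, its \emph{guard}. From each literal $\ell$, also
hang a path with one vertex for every clause that contains $\ell$ or its
negation. From the vertex for $C_j$, hang a further path, the \emph{fuse}
$F(\ell,j)$, ending at depth
\[
2q+3j \quad\text{if } \ell\in C_j,
\qquad\qquad
2q+3j-1 \quad\text{otherwise.}
\]
As the last $m$ variables are unused, each fuse hangs from a vertex of depth
at most $2(q-m)-1+m<2q$. So every vertex deeper than $2q$ lies on exactly
one fuse. The leaves are the guards and the ends of the fuses. Given a truth
assignment, call $F(\ell,j)$ \emph{lit} if $\ell$ is true. Every clause then
has exactly three lit fuses.

Suppose that an assignment satisfies $\varphi$. At depths $2i-1$ and $2i$,
protect the false literal of $x_i$ and the guard of the true one. At depths
$2q+3j-2$, $2q+3j-1$, and $2q+3j$, protect one vertex on each lit fuse of
$C_j$, taking last a fuse whose literal belongs to $C_j$. This plan saves
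all leaves.

Conversely, let a plan $P$ save all leaves. Suppose that $z_{2i-2}$ burns,
as $z_0$ does. Then $P$ contains $x_i$ or its guard, and also $\bar x_i$ or
its guard. These two vertices have different depths, so they are one literal
and the guard of the other. They use up depths $2i-1$ and $2i$, so $z_{2i}$
burns if $i<q$. By induction, this describes all of $P$ down to depth $2q$.

Declare the literals in $P$ false. The end of each lit fuse can only be
saved by a vertex of that fuse deeper than $2q$. Fix $j$. The $3j$ lit fuses
of $C_1,\ldots,C_j$ contain $3j$ vertices of $P$ with distinct depths in
$\{2q+1,\ldots,2q+3j\}$. One of these vertices has depth $2q+3j$. Among
those fuses, only a fuse $F(\ell,j)$ with $\ell\in C_j$ reaches that depth.
Hence $C_j$ contains a true literal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $\varphi_1,\ldots,\varphi_t$ be given. By repeating formulas, assume
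that $t=2^h$. Let $T$ be a complete binary tree of height $h$ whose $i$-th
leaf is replaced by $T_{\varphi_i}$, and set
\[
k=h+\max_i|V(T_{\varphi_i})|.
\]
Obtain $T'$ by making each leaf of $T$ the root of a complete ternary tree
of height $H=\lceil\log_2k\rceil$. Each added tree has $O(k^2)$ vertices, so
the construction takes polynomial time, and $T'$ has maximum degree four.
By Theorem~\ref{thm:bjk} and Lemma~\ref{lem:plan}, it remains to show that
$T'$ has a winning plan if and only if some $\varphi_i$ is satisfiable.

If $\varphi_i$ is satisfiable, use depths $1,\ldots,h$ to protect the
siblings of the vertices on the path to the root of $T_{\varphi_i}$. Then
follow the plan of Lemma~\ref{lem:sat}. Only $h$ vertices outside
$T_{\varphi_i}$ burn, so this plan wins.

Conversely, consider a winning plan. If $a\ge1$ vertices burn on a non-final
level of a ternary tree, then at least $3a-1\ge2a$ burn on the next. A
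burning leaf of $T$ would thus cause at least $1+2+\cdots+2^H>k$ vertices to
burn. So all leaves of $T$ are saved. On the other hand, every burning inner
vertex of the binary tree has a burning child, so the root of some
$T_{\varphi_i}$ burns. The part of the plan inside $T_{\varphi_i}$ therefore
saves all leaves of that tree, and $\varphi_i$ is satisfiable by
Lemma~\ref{lem:sat}.
\end{proof}

\subsection{Two Consequences on Trees}

We also recover the two companion results in~\cite[Section~3]{CFL}. The
problem \textsc{$k$-Vertex Protection}, with parameter $k$, asks whether $K$
vertices can be saved by protecting at most $k$.

\begin{corollary}
Theorem~\ref{thm:kernel} also holds for \textsc{$k$-Vertex Protection}.
\end{corollary}

\begin{proof}
Use the same $T'$ and $k$, with $K=|V(T')|-k$. The winning plan constructed
above protects at most $k$ vertices.
\end{proof}

\begin{corollary}
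On trees, \burn is decidable in $O(2^kn)$ time and polynomial space.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:alg}, but omit branch~3 when $s$ has
exactly two children. Every call then receives a tree with $d=1$, because
branches~1 and~2 leave no forbidden vertices and branch~3 leaves at least
two children.

Consider a \yes-instance without forbidden vertices in which $s$ has a
child. By Lemma~\ref{lem:plan}, some winning strategy begins with a child
$w$ of $s$. While $w\notin\{u,v\}$, there are at least three children, so
branch~3 is available and preserves this strategy. Once $w\in\{u,v\}$,
branch~1 or~2 gives another \yes-instance without forbidden vertices. So the
algorithm remains correct.

With three or more children we have $|X|\ge2$. Hence
\[
T(k)\le\max\{2T(k-1),\ 2T(k-2)+T(k-1)\}+O(kn),
\]
which gives $T(k)=O(2^kn)$.
\end{proof}

\section{Open Problems}

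The proofs suggest two questions that we leave unanswered.
\begin{itemize}
\item Can \burn be solved in $2^kn^{O(1)}$ time on general graphs? There,
branch~3 cannot simply be omitted when $s$ has two neighbors.
\item Is there an equally short kernel lower bound for trees of maximum
degree three? Binary trees cannot directly replace our ternary ones, since a
fire in a binary tree can be held to one vertex per level.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Joint}
C.~Bazgan, M.~Chopin, M.~Cygan, M.~R. Fellows, F.~V. Fomin, and E.~J. van
Leeuwen. Parameterized complexity of firefighting.
\emph{J. Comput. Syst. Sci.} 80 (2014), 1285--1297.

\bibitem{BCF}
C.~Bazgan, M.~Chopin, and M.~R. Fellows. Parameterized complexity of the
firefighter problem. In \emph{Proc. ISAAC 2011}.

\bibitem{BCR}
C.~Bazgan, M.~Chopin, and B.~Ries. The firefighter problem with more than
one firefighter on trees. \emph{Discrete Appl. Math.} 161 (2013), 899--908.

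\bibitem{BJK}
H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower
bounds by cross-composition. \emph{SIAM J. Discrete Math.} 28 (2014),
277--305. See Definition~9 and Corollary~2 of arXiv:1206.5941.

\bibitem{CVY}
L.~Cai, E.~Verbin, and L.~Yang. Firefighting on trees:
$(1-1/e)$-approximation, fixed parameter tractability and a subexponential
algorithm. In \emph{Proc. ISAAC 2008}.

\bibitem{CC}
J.~Chleb\'ikov\'a and M.~Chopin. The firefighter problem: a structural
analysis. arXiv:1310.2322, 2013. Journal version: The firefighter problem:
further steps in understanding its complexity.
\emph{Theoret. Comput. Sci.}, 2017.

\bibitem{CFL}
M.~Cygan, F.~V. Fomin, and E.~J. van Leeuwen. Parameterized complexity of
firefighting revisited. In \emph{Proc. IPEC 2011}. arXiv:1109.4729.

\bibitem{FKMR}
S.~Finbow, A.~King, G.~MacGillivray, and R.~Rizzi. The firefighter problem
for graphs of maximum degree three. \emph{Discrete Math.} 307 (2007),
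2094--2105.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}.
Freeman, 1979.

\bibitem{Leung}
M.~L. Leung. Fixed parameter tractable algorithm for firefighting problem.
arXiv:1104.1044, 2011.

\bibitem{MW}
G.~MacGillivray and P.~Wang. On the firefighter problem.
\emph{J. Combin. Math. Combin. Comput.} 47 (2003), 83--96.

\end{thebibliography}

\end{document}
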